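\documentclass[a4paper,leqno,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\CH}{\widehat{CH}{}^1(X)}
\newcommand{\mXi}{\widetilde{\Xi}_\rho}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dv}{div}

\newcounter{NNN}[section]
\renewcommand{\theNNN}{\thesection.\arabic{NNN}}
\newcommand{\nn}{\par\vskip 3mm\refstepcounter{NNN}\noindent{\bf\theNNN. }}
\newcommand{\head}[1]{\par\vskip 4mm\noindent{\bf #1}}
\newcommand{\pf}{\par\vskip 2mm\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\par\vskip 2mm}

\begin{document}
\title{A short proof of modularity for\\ Kudla's Green function in signature (2,2)}
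\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudla's conjectures predict that the special divisors on an orthogonal Shimura
variety, equipped with suitable Green functions, are the Fourier coefficients of a
modular form. For the product of two modular curves this is a theorem of Berndt and
K\"uhn, who subtract an explicit boundary term from Kudla's Green function.

We give a short proof. Up to elementary terms, the generating series of Kudla's Green
functions is the integral of a theta series against $\log|j(z_1)-j(w)|$, and the
generating series of the boundary terms is the integral of a smaller theta series
against $\max(y_1,y)$. Hence both are modular, and Jensen's formula shows that they
cancel at the boundary.

An appendix explains two corrections which the original statement requires.
\end{abstract}

\tableofcontents

\section*{Introduction}
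\addcontentsline{toc}{section}{Introduction}

According to Kudla's programme \cite{Ku2}, the special divisors on an integral model
of a Shimura variety of type ${\rm O}(n,2)$, together with the Green functions of
\cite{Ku1}, should be the coefficients of a modular form with values in the first
arithmetic Chow group. If the variety is not compact, these Green functions can be too
singular at the boundary for Arakelov theory.

Berndt and K\"uhn \cite{BK} dealt with this problem for $X=X(1)\times X(1)$, where the
special divisors are the Hecke correspondences $T(m)$. They isolate the singular part
$\check\Xi$ of Kudla's function $\Xi$ along the boundary $D$, and they replace $\Xi$
by $\mXi=\Xi-\rho\,\check\Xi$ with a cut-off function $\rho$. This note contains a
short and self-contained proof of their main result. The definitions are recalled in
sections 1 and 2.

\head{Main Theorem.} \emph{Let $\rho$ be any smooth real function on $X(\CC)$ which
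equals $1$ near $D$. Then $\mXi(v,z,m)$ is a Green function for $T(m)$ for all
$m\in\ZZ$ and $v>0$. If $\widehat Z_\rho(v,m)$ denotes the class of
$(T(m),\mXi(v,z,m))$, then
\[
\widehat\phi_{K,\rho}(\tau)=\sum_{m\in\ZZ}\widehat Z_\rho(v,m)\,q^m
\qquad(\tau=u+iv,\ q=e^{2\pi i\tau})
\]
converges in $\CH$ to a modular form of weight $2$ for $\SL_2(\ZZ)$.}

\vskip 3mm
The statement printed in \cite{BK} has to be amended in two places. The zeroth Green
function needs the additional summand $-\frac12(\gamma+\log4\pi v)$, and along $D$ the
Green functions are of continuous type, not of $C^\infty$-type. We show in the appendix
that the statement is false if either amendment is left out.

\head{Outline of the results and plan of the text}

\vskip 2mm
Section 1 fixes the notation for the modular polynomials $\Phi_m$ and for Hecke's
Eisenstein series $E_2=\sum\sigma(m)q^m$. In section 2 we introduce the functions
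\[
F_m=\Xi(m)+\log|\Phi_m|^2,\qquad
\check F_m=\check\Xi(m)+4\pi\sigma(m)(y_1+y_2),
\]
and two theta series $K$ and $\check K$ of weight $2$, of signature $(2,2)$ and $(1,1)$.

In section 3 we hold $z_2$ fixed and regard $F_m$ as a function on the $j$-line of the
variable $z_1$. Its Laplacian is the $m$-th coefficient of $K$, and it is the
logarithmic potential of that Laplacian. This gives the following formula, in which
$\FF$ is the standard fundamental domain and $w=x+iy$.

\head{Theorem A.} \emph{For $z=(z_1,z_2)\in\HH^2$ we have
\[
F(\tau,z):=\sum_{m\in\ZZ}F_m(v,z)\,q^m
=\frac1{2\pi}\int_\FF\log|j(z_1)-j(w)|\;K(\tau,w,z_2)\,\frac{dx\,dy}{y^2}.
\]
In particular $F$ has weight $2$ in $\tau$.}

\vskip 3mm
In section 4 the same argument is applied on a half line.

\head{Theorem B.} \emph{For $y_1,y_2>0$ we have
\[
\check F(\tau,y_1,y_2):=\sum_{m\in\ZZ}\check F_m(v,y_1,y_2)\,q^m
=\int_0^\infty\max(y_1,y)\;\check K(\tau,y,y_2)\,\frac{dy}{y^2}.
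\]
In particular $\check F$ has weight $2$ in $\tau$.}

\vskip 3mm
For $y>1$, Jensen's formula says that $\max(y_1,y)$ is the mean value of
$\frac1{2\pi}\log|j(z_1)-j(w)|$ with respect to $x$. So the two integrals can be
compared directly.

\head{Theorem C.} \emph{On $\FF\times\FF$ the difference $F-\check F$ decays
exponentially in $\max(y_1,y_2)$.}

\vskip 3mm
This one estimate covers all $m$ and the whole of $D$, including the corner
$(\infty,\infty)$. In section 5 the Main Theorem follows from the resulting identity
\[
\widehat\phi_{K,\rho}=E_2\cdot\widehat D_\rho+(0,\,F-\rho\check F),
\]
where the class $\widehat D_\rho$ does not depend on $\tau$. Apart from the classical
facts on $\Phi_m$ and $E_2$, our tools are Poisson summation for Gaussians, the maximum
principle, Jensen's formula and Kronecker's limit formula. No result of \cite{BK} is
used.

The proof in \cite{BK} expands each $\Xi(m)$ near $D$ in a Fourier series with error
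functions as coefficients. It obtains the modularity of the boundary terms from a
Fourier transform of Hirzebruch and Zagier \cite{HZ} and a summation theorem for
discontinuous double Fourier series. It then inverts $dd^c$ on the Kudla--Millson form
and fixes the constants by a height computation. Theorems A, B and C replace all of
these steps. Ehlen and Sankaran \cite{ES} proved, for every signature $(n,2)$ and at
each point of the symmetric domain, that the differences of Kudla's and Bruinier's
Green functions form a modular generating series. This is the general counterpart of
the last assertion of Theorem A. Their proof uses regularized lifts of truncated
Poincar\'e series and of harmonic Maass forms, and they treat the boundary for unitary
groups. The recent work \cite{CZ} on the product of two modular curves concerns another
part of Kudla's programme, the arithmetic Siegel--Weil formula in genus $3$.

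Several ingredients of our argument are borrowed. The idea of recovering the
archimedean part of the series from its curvature occurs in \cite[Chapter 4]{KRY} and
in \cite[section 5]{BK}; see also \cite{DY} and \cite{Du}. Theta lifts of logarithms of
modular forms were studied in signature $(1,2)$ in \cite{BF} and \cite{Fu}. The series
$K$ is one component of the theta form of Kudla and Millson \cite{KM}, and $\check K$
corresponds to its restriction to the boundary in the sense of Funke and Millson
\cite{FM}. The symmetry used in Lemma \ref{theta} is the triality of \cite{DVV}; see
also \cite{BCFMP}.

\section{Hecke correspondences and arithmetic divisors}

\nn{\bf Notation.} Let $\Gamma=\SL_2(\ZZ)$, let $\FF\subset\HH$ be its closed standard
fundamental domain, and put $e(x)=e^{2\pi ix}$. Points of $\HH$ are written
$\tau=u+iv$, $w=x+iy$ and $z_k=x_k+iy_k$. We set $z=(z_1,z_2)$, $q=e(\tau)$,
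$q_k=e(z_k)$ and $t=\sqrt{y_1y_2}$. The $j$-function identifies $X(1)\times X(1)$ with
the complex points of $X=\PP^1_\ZZ\times\PP^1_\ZZ$, and the boundary is
$D=\infty\times\PP^1+\PP^1\times\infty$. Let $L=M_2(\ZZ)$ and
$L_m=\{M\in L:\det M=m\}$.

\nn{\bf Two classical facts.} Put
\[
\sigma(m)=\sum_{d\mid m}d\quad(m>0),\qquad
\sigma(0)=-\frac1{24}+\frac1{8\pi v},\qquad \sigma(m)=0\quad(m<0).
\]
Hecke's series $E_2(\tau)=\sum_m\sigma(m)q^m$ transforms with weight $2$ under $\Gamma$
\cite[\S2.3]{Za}. For $m>0$ the modular polynomial is defined by
\begin{equation}\label{Phi}
\Phi_m(j(z_1),j(z_2))=\prod_{\alpha\in\Gamma\backslash L_m}\big(j(z_1)-j(\alpha z_2)\big).
\end{equation}
It has integer coefficients, is monic of degree $\sigma(m)$ in the first variable, and
is symmetric up to sign \cite[\S6.1]{Za}. We view it as a rational function on $X$. The
Hecke correspondence $T(m)$ is the Zariski closure of its zero divisor.

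As in \cite{BK} we set $T(0)=\sigma(0)D$, and $T(m)=0$ for $m<0$. With $\Phi_m=1$ for
$m\le0$, we then have
\begin{equation}\label{Tm}
T(m)=\dv\Phi_m+\sigma(m)D\qquad\text{for all }m\in\ZZ.
\end{equation}

\nn{\bf Definition.}\label{chow} Let $Z$ be a divisor on $X$ with complex
coefficients, given locally on $X(\CC)$ by $\sum n_i\dv s_i$. A \emph{Green function}
for $Z$ is a function $\mathfrak g$ such that $\mathfrak g+\sum n_i\log|s_i|^2$ extends
continuously in every such chart (cf.\ \cite{Mo}). We denote by $\CH$ the space of
pairs $(Z,\mathfrak g)$ modulo the span of the pairs $(\dv\Phi,-\log|\Phi|^2)$ with
$\Phi\in\mathbb Q(X)^\times$. The group of Gillet and Soul\'e, with complex
coefficients, is the subspace where $\mathfrak g$ is of $C^\infty$-type and invariant
under conjugation on $X(\CC)$.

The only units on $X$ are $\pm1$. Hence the map ${\rm a}:C^0(X(\CC))\to\CH$,
$f\mapsto(0,f)$, is injective. Its cokernel is ${\rm Pic}(X)\otimes\CC=\CC^2$, so
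$\CH\cong\CC^2\oplus C^0(X(\CC))$ is a Banach space. A $q$-series with coefficients in
$\CH$ is a \emph{modular form of weight $2$} if it converges absolutely and locally
uniformly on $\HH$ and its sum transforms with weight $2$ under $\Gamma$.

Every continuous linear form maps such a series to a scalar non-holomorphic modular
form. Expansion in a Schauder basis therefore gives a decomposition
$\sum w_i\otimes f_i$ with scalar modular forms $f_i$, which is how modularity is
phrased in \cite{BK}.

\section{Kudla's Green function and two theta series}

\noindent{\bf The Green functions and their modification}

\vskip 2mm
For $M=\mat abcd\in M_2(\RR)$ let
\[
R=R(z,M)=\frac{|a-bz_2-cz_1+dz_1z_2|^2}{2y_1y_2}
=\frac{|(1,-z_1)\,M\;{}^t(1,-z_2)|^2}{2y_1y_2}.
\]
The second expression shows that $R$ is unchanged if $(z,M)$ is replaced by
$((\alpha_1z_1,\alpha_2z_2),\alpha_1M\,{}^t\alpha_2)$ with $\alpha_k\in\Gamma$, or by
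$((z_2,z_1),{}^tM)$. So all sums over $L_m$ below are $\Gamma\times\Gamma$-invariant
and symmetric in $z_1,z_2$.

Put $\lambda=a-bz_2$ and $\mu=c-dz_2$. This identifies $L$ with $\Lambda^2$, where
$\Lambda=\ZZ+\ZZ z_2$, and
\begin{equation}\label{P}
\det M=\langle\lambda,\mu\rangle:=\frac{\Ima(\lambda\bar\mu)}{y_2},\qquad
R+\det M=\frac{|\lambda-x_1\mu|^2+y_1^2|\mu|^2}{2y_1y_2}.
\end{equation}
The last expression is a positive definite quadratic form in $M$. Hence, apart from
finitely many singular terms, the sums below converge locally uniformly together with
all their derivatives. We need the two functions
\[
\beta(r)=-{\rm Ei}(-r)=\int_1^\infty e^{-rs}\,\frac{ds}s,\qquad
B(r)=\int_1^\infty e^{-rs}\,\frac{ds}{s^{3/2}} .
\]
They are $O(e^{-r})$ for $r\ge1$. Both $\beta(r)+\log r$ and
$B(r)+2\sqrt{\pi r}=2+\int_0^1(1-e^{-rs})s^{-3/2}ds$ are entire.

\nn{\bf Definition.}\label{green} \emph{Kudla's Green function} is
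\begin{align*}
\Xi(v,z,m)&=\frac12\sum_{M\in L_m}\beta(2\pi vR)\qquad(m\ne0),\\
\Xi(v,z,0)&=\frac12\sum_{0\neq M\in L_0}\beta(2\pi vR)
+\frac12\log\big(16\pi^2y_1y_2|\eta(z_1)\eta(z_2)|^4\big)-\frac12(\gamma+\log4\pi v).
\end{align*}
Here $\eta$ is Dedekind's function and $\gamma$ is Euler's constant. The
\emph{boundary function} is
\[
\check\Xi(v,y_1,y_2,m)=\frac t{2\sqrt v}\sum_{-bc=m}B\Big(\frac{\pi v(by_2+cy_1)^2}{t^2}\Big)-
\begin{cases}
2\pi\sum\limits_{-bc=m}\min(|b|y_2,|c|y_1)&(m>0),\\
(y_1+y_2)/(2v)&(m=0),\\
0&(m<0),
\end{cases}
\]
where $b,c\in\ZZ$.

Since $y_1,y_2$ are not $\Gamma$-invariant, a choice is needed to read $\check\Xi$ as a
function on $(X\setminus D)(\CC)$. This is left implicit in \cite{BK}. We fix any
continuous function $h:\Gamma\backslash\HH\to\RR_{>0}$ with $h(w)=y$ for large $y$, for
instance the imaginary part of the representative in $\FF$. With $h_k=h(z_k)$, the
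\emph{modified Green function} is
\[
\mXi(v,z,m)=\Xi(v,z,m)-\rho(z)\,\check\Xi(v,h_1,h_2,m).
\]

\nn{\bf Definition.}\label{defF} We put
\begin{align*}
F_m(v,z)&=\Xi(v,z,m)+\log|\Phi_m(j(z_1),j(z_2))|^2,\\
\check F_m(v,y_1,y_2)&=\check\Xi(v,y_1,y_2,m)+4\pi\sigma(m)(y_1+y_2).
\end{align*}
Both are symmetric in the indices $1,2$, and $\check F_m$ is homogeneous of degree $1$
in $(y_1,y_2)$.

\head{The theta series}

\nn{\bf Definition.} Let $K=-i\partial_\tau\Theta$ and
$\check K=-i\partial_\tau\check\Theta$, where
\[
\Theta(\tau,z_1,z_2)=v\sum_{M\in L}e^{-2\pi vR}q^{\det M},\qquad
\check\Theta(\tau,y_1,y_2)=t\sqrt v\sum_{b,c\in\ZZ}e^{-\pi v(by_2+cy_1)^2/t^2}q^{-bc}.
\]
The second series arises from the first by keeping only $d=0$ and replacing the sum
over $a$ by the integral over $\RR$. Termwise differentiation therefore gives
$K=\sum K_mq^m$ and $\check K=\sum\check K_mq^m$ with
\begin{equation}\label{Km}
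K_m=\frac12\sum_{M\in L_m}\varphi(M),\qquad
\check K_m=\frac12\sum_{-bc=m}\int_\RR\varphi\mat abc0\,da,
\end{equation}
where $\varphi(M)=\big(2\pi v(R+2\det M)-1\big)e^{-2\pi vR}$.

\nn{\bf Notation.}\label{ll} In estimates, $\tau$ ranges over an arbitrary fixed
compact subset of $\HH$. We write $f\ll f'$ if $f$ \emph{and each of its partial
derivatives of any order in $u,v$} is $O(f')$, uniformly in all variables.

\nn{\bf Lemma.}\label{theta} \emph{The series $K$ and $\check K$ transform with weight
$2$ in $\tau$. There is an $\varepsilon>0$, depending on the compact set, such that}
\begin{align}
\check K&\ll(y_1+y_2)\,e^{-\varepsilon\max(y_1/y_2,\;y_2/y_1)}&&(y_1,y_2>0),\label{est1}\\
K-\check K&\ll(y_1+y_2)\,e^{-\varepsilon y_1y_2}&&(y_1,y_2\ge\tfrac12).\label{est2}
\end{align}

\pf The lattice $\Lambda$ is self-dual for $\langle\ ,\,\rangle$. For $\kappa>0$ and
$p,p'\in\CC$, Poisson summation gives
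\begin{equation}\label{poisson}
\sum_{\lambda\in\Lambda}e^{-\pi\kappa|\lambda-p|^2/y_2}\,e(\langle\lambda,p'\rangle)
=\frac1\kappa\sum_{\lambda\in\Lambda}e^{-\pi|\lambda-p'|^2/(\kappa y_2)}\,
e(\langle\lambda-p',p\rangle).
\end{equation}
Insert \eqref{P} into $\Theta$ and apply \eqref{poisson} with $\kappa=v/y_1$,
$p=x_1\mu$, $p'=u\mu$. In $\check\Theta$ apply Poisson summation to $b$. With
$r=y_1/y_2$ and $Q=(|\lambda-u\mu|^2+v^2|\mu|^2)/v$, the results are
\begin{equation}\label{triality}
\Theta=y_1\sum_{\lambda,\mu\in\Lambda}e^{-\pi rQ}\,e(x_1\langle\lambda,\mu\rangle),\qquad
\check\Theta=y_1\sum_{\lambda,\mu\in\ZZ}e^{-\pi rQ}.
\end{equation}
By \eqref{P}, the first formula says $\Theta(\tau,z_1,z_2)=\Theta(z_1,\tau,z_2)$, so
$\Theta$ is $\Gamma$-invariant in $\tau$. The same holds for $\check\Theta$, because
$Q=|\lambda-\mu\tau|^2/v$ for real $\lambda,\mu$. Hence their derivatives $K$ and
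$\check K$ have weight $2$.

Let $N=|\lambda|^2+|\mu|^2$ and choose $\varepsilon$ with $\pi Q\ge3\varepsilon N$. All
derivatives of $Q$ in $u,v$ are $O(N)$, so
$\partial_\tau e^{-\pi rQ}\ll e^{-2\varepsilon rN}$. The term with $N=0$ is killed by
$\partial_\tau$. This proves \eqref{est1} for $r\ge1$, and the case $r\le1$ follows from
the symmetry of $\check K$ in $y_1,y_2$.

The second sum in \eqref{triality} is part of the first, and the remaining terms have
$N\ge y_2^2$. Hence
\[
K-\check K\ll y_1e^{-\varepsilon y_1y_2}
\Big(\sum_{\lambda\in\Lambda}e^{-\varepsilon r|\lambda|^2}\Big)^2 .
\]
The sum in brackets equals
$\sum_be^{-\varepsilon y_1y_2b^2}\sum_ae^{-\varepsilon r(a-bx_2)^2}=O(1+r^{-1/2})$,
which gives \eqref{est2}.\eop

\section{Kudla's Green function as a potential}

Let $\Delta=y_1^2(\partial_{x_1}^2+\partial_{y_1}^2)$ be the hyperbolic Laplacian in the
first variable.

\nn{\bf Proposition.}\label{propF} \emph{For every $m\in\ZZ$ the function $F_m$ extends
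smoothly to $\HH^2$, and $\Delta F_m=K_m$. For fixed $v$ and $z_2$ we have
$F_m=4\pi\sigma(m)y_1+o(1)$ as $y_1\to\infty$, uniformly in $x_1$.}

\pf {\bf 1. Smoothness.} By \eqref{P}, $R$ has no zeros if $m\le0$ and $M\neq0$. For
$m>0$ it vanishes on the curve $z_1=\mat{-b}a{-d}cz_2$. As $M$ runs through
$L_m/\pm1$, these curves make up the divisor of \eqref{Phi} on $\HH^2$. Since
$\beta(r)+\log r$ is entire, the singularities in $F_m$ cancel.

{\bf 2. The Laplacian.} Let $\det M=m$. Differentiating \eqref{P} gives
$\Delta R=2(R+m)$ and $y_1^2(R_{x_1}^2+R_{y_1}^2)=R(R+2m)$. So, where $R>0$,
\begin{equation}\label{laplace}
\Delta\,\beta(2\pi vR)=
\Big(\Big(\frac1{R^2}+\frac{2\pi v}R\Big)R(R+2m)-\frac{2(R+m)}R\Big)e^{-2\pi vR}
=\varphi(M).
\end{equation}
The functions $\log|\Phi_m|$ and $\log|\eta|$ are harmonic where they are finite, and
$\Delta\log y_1=-1=\varphi(0)$. Thus $\Delta F_m=K_m$ on a dense set, hence everywhere.

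{\bf 3. The cusp.} If $\mu\ne0$, then $R\ge y_1|\mu|^2/(2y_2)-m$ tends to infinity
uniformly. By \eqref{P} and \eqref{poisson}, the terms of $\Xi$ with $\mu\neq0$
therefore contribute
\[
O\Big(y_1\sum_{\mu\ne0}e^{-\pi vy_1|\mu|^2/y_2}\Big)=o(1).
\]
For $m\ne0$ there are no other terms. As $\Phi_m$ is monic of degree $\sigma(m)$, we
have $\log|\Phi_m|^2=4\pi\sigma(m)y_1+o(1)$, and the claim follows.

{\bf 4. The zero-term.} Let $\kappa=v/y_1$ and
$\vartheta(r)=\sum_{\lambda\in\Lambda}e^{-\pi r|\lambda|^2/y_2}=\vartheta(1/r)/r$. The
terms with $\mu=0$ contribute $I=\int_\kappa^\infty(\vartheta(r)-1)\,dr/r$ to $2F_0$.
The completed Epstein zeta function of $\Lambda$ is
\begin{align*}
E^*(s)&=\pi^{-s}\Gamma(s)\sum_{\lambda\ne0}\frac{y_2^s}{|\lambda|^{2s}}\\
&=\int_\kappa^\infty(\vartheta(r)-1)\,r^{s-1}dr
+\int_0^\kappa\Big(\vartheta(r)-\frac1r\Big)r^{s-1}dr
+\frac{\kappa^{s-1}}{s-1}-\frac{\kappa^s}s ,
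\end{align*}
and both integrals are entire in $s$. Kronecker's limit formula \cite[Chapter 20]{La},
moved to $s=0$ by the functional equation $E^*(s)=E^*(1-s)$, reads
\[
E^*(s)=-\frac1s+\gamma-\log\big(4\pi y_2|\eta(z_2)|^4\big)+O(s).
\]
Comparing the constant terms at $s=0$, we find for $\kappa\to0$
\[
I=\frac1\kappa+\log\kappa+\gamma-\log\big(4\pi y_2|\eta(z_2)|^4\big)+o(1).
\]
By Definition \ref{green} this means
$2F_0=y_1/v+\log|\eta(z_1)|^4+o(1)=(1/v-\pi/3)y_1+o(1)$, as claimed.\eop

We now abbreviate
\[
g(z_1,w)=\frac1{2\pi}\log|j(z_1)-j(w)|
\]
and record two standard properties of this kernel.

\nn{\bf Lemma.}\label{riesz} \emph{Let $f$ be a smooth real $\Gamma$-invariant function
on $\HH$. Suppose that $f(w)=Cy+o(1)$ and $\Delta f(w)=O(e^{-\delta y})$ as
$y\to\infty$, uniformly in $x$, with constants $C$ and $\delta>0$. Then}
\[
f(z_1)=\int_\FF g(z_1,w)\,\Delta f(w)\,\frac{dx\,dy}{y^2}.
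\]

\pf Use the coordinates $\zeta=j(z_1)$ and $\omega=j(w)$. The measure
$\Delta f\,dx\,dy/y^2$ acquires a density $k(\omega)$ on $\CC$. Outside $\{0,1728\}$ it
is the euclidean Laplacian of $f$. It is locally in $L^p$ for $p<3/2$, and it is
$O(|\omega|^{-2-\delta'})$ at infinity with $\delta'=\delta/2\pi$. The right hand side
is the logarithmic potential $U(\zeta)$ of $k$. So $f-U$ is continuous on $\CC$ and
harmonic outside two points, hence harmonic on $\CC$.

The integral of $\log|1-\omega/\zeta|\,k(\omega)$ tends to $0$ as $\zeta\to\infty$.
Indeed, the disc $|\omega-\zeta|<|\zeta|/2$ contributes $O(|\zeta|^{-\delta'})$, and
outside it $\log(2+|\omega|)|k(\omega)|$ is an integrable majorant. Therefore
$f-U=C'\log|\zeta|+o(1)$ for some constant $C'$. The mean value property on large
circles forces $C'=0$, and the maximum principle gives $f=U$.\eop

\nn{\bf Lemma.}\label{jensen} \emph{For $z_1\in\FF$ we have}
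\[
\int_0^1g(z_1,w)\,dx=\max(y_1,y)\quad(y>1),\qquad
\int_0^1|g(z_1,w)|\,dx=O(y_1+y)\quad(y\ge\tfrac12).
\]

\pf The function $e(w)(j(w)-j(z_1))$ is holomorphic in $e(w)$ on the unit disc and has
the value $1$ at the centre. By Jensen's formula,
$\int_0^1g\,dx=y+\sum(\Ima w'-y)$, summed with multiplicities over the solutions $w'$
modulo $\ZZ$ of $j(w')=j(z_1)$ with $\Ima w'>y$. If $y>1$, the only possible solution is
$w'=z_1$, and it is simple. This gives the first formula. For every $y$ we get
$\int_0^1g\,dx\ge0$, hence $\int_0^1|g|\,dx\le2\int_0^1\max(g,0)\,dx$. The second claim
now follows from $j(w)=O(e^{2\pi y})$.\eop

\head{Proof of Theorem A.} We may assume $z\in\FF\times\FF$. By \eqref{est1} and
\eqref{est2}, $K(\tau,w,z_2)\ll e^{-\delta y}$ for $w\in\FF$ with some $\delta>0$, as
long as $z_2$ stays bounded. Its Fourier coefficients $K_m$ then decay exponentially as
well. So Proposition \ref{propF} and Lemma \ref{riesz} give
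\[
F_m(v,z)=\int_\FF g(z_1,w)\,K_m(v,w,z_2)\,\frac{dx\,dy}{y^2}.
\]
By Lemma \ref{jensen} the integral of $gK$ converges absolutely, together with all its
derivatives in $u,v$. It is thus a smooth function of $\tau$ of weight $2$, and by
Fubini's theorem its Fourier series is $\sum F_mq^m$.\eop

The same bounds show that $F\ll1$ on compact subsets of $\FF\times\FF$.

\section{The generating series of the boundary functions}

\nn{\bf Proposition.}\label{propFcheck} \emph{For every $m\in\ZZ$ the function
$\check F_m$ is smooth, and $y_1^2\partial_{y_1}^2\check F_m=\check K_m$. For fixed $v$
and $y_2$ we have $\check F_m=4\pi\sigma(m)y_1+o(1)$ as $y_1\to\infty$.}

\pf For $M=\mat abc0$, integration of a Gaussian gives
\[
\int_\RR\beta(2\pi vR)\,da=\frac t{\sqrt v}\,B\Big(\frac{\pi v(by_2+cy_1)^2}{t^2}\Big).
\]
Where $by_2+cy_1\ne0$, we may differentiate under the integral sign, so by
\eqref{laplace} the Laplacian of this function is $\int\varphi(M)\,da$. This also holds
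for $b=c=0$, since then the function is $2t/\sqrt v$ and both sides equal
$-t/(2\sqrt v)$. The other terms of $\check F_m$ are piecewise linear. By \eqref{Km},
the differential equation therefore holds, except possibly on finitely many rays when
$m>0$. In that case
\[
\check F_m=\sum_{bc=m,\ b,c>0}\Big(\frac t{\sqrt v}\,
B\Big(\frac{\pi v(by_2-cy_1)^2}{t^2}\Big)+4\pi\max(by_2,cy_1)\Big).
\]
This is smooth everywhere, because $B(r)+2\sqrt{\pi r}$ is entire and
$2\max(p,p')=|p-p'|+p+p'$. So the equation holds on the rays too.

As $y_1\to\infty$, the $B$-terms with $c\ne0$ add up to $o(1)$. This proves the last
assertion for $m\ne0$. For $m=0$ we apply Poisson summation in $b$ to the $B$-terms with
$c=0$. Their sum becomes
\[
\frac{y_1}{2v}\int_1^\infty\sum_{n\in\ZZ}e^{-\pi n^2y_1/(vsy_2)}\,\frac{ds}{s^2}
=\frac{y_1}{2v}+\frac{y_2}\pi\sum_{n\ge1}\frac{1-e^{-\pi n^2y_1/(vy_2)}}{n^2}
=\frac{y_1}{2v}+\frac{\pi y_2}6+o(1).
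\]
Adding the linear part $-\frac\pi6(y_1+y_2)$ of $\check F_0$ gives the claim.\eop

\head{Proof of Theorem B.} Fix $v$ and $y_2$. By \eqref{est1},
$k(y)=\check K_m(v,y,y_2)/y^2$ decays rapidly at $0$ and at $\infty$. The function
$U(y_1)=\int_0^\infty\max(y_1,y)k(y)\,dy$ has derivative $\int_0^{y_1}k(y)\,dy$. Hence
$U''=k$, and Proposition \ref{propFcheck} gives $\check F_m-U=C_0+C_1y_1$.

As $y_1\to\infty$, both $\check F_m$ and $U$ are multiples of $y_1$ up to $o(1)$. So
$C_0=0$. As $y_1\to0$, we have $U=U(0)+o(y_1)$, while symmetry and homogeneity give
\[
\check F_m(v,y_1,y_2)=y_1\check F_m(v,y_2/y_1,1)=4\pi\sigma(m)y_2+o(y_1).
\]
So $C_1=0$ and $\check F_m=U$. By \eqref{est1} the integral in Theorem B converges
absolutely, together with all its derivatives in $u,v$. It is thus smooth of weight $2$
in $\tau$, with Fourier series $\sum\check F_mq^m$.\eop

Again we see that $\check F\ll1$ on compact subsets of $\RR_{>0}^2$. We now prove
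Theorem C in a form which allows any choice of $h$.

\nn{\bf Theorem.}\label{compare} \emph{Let
$G(\tau,z)=F(\tau,z)-\check F(\tau,h_1,h_2)$. There is a $\delta>0$, depending on $h$ and
on the compact set in which $\tau$ varies, such that}
\[
G\ll e^{-\delta\max(y_1,y_2)}\qquad(z\in\FF\times\FF).
\]

\pf Choose $A\ge2$ such that $h(w)=y$ for $y\ge A$, and $h\le A$ on
$\FF_A=\{w\in\FF:y\le A\}$. We know that $G\ll1$ on $\FF_A\times\FF_A$, and $G$ is
symmetric in $z_1,z_2$. So we may assume $y_2\ge\max(y_1,A)$. Then $h_1\le h_2=y_2$.

For $y\ge A$ we have $\max(h_1,y)=\max(y_1,y)=\int_0^1g(z_1,w)\,dx$ by Lemma
\ref{jensen}. As $\check K$ does not depend on $x$, Theorems A and B give
\[
G=\int_\FF g\cdot(K-\check K)\,\frac{dx\,dy}{y^2}
+\int_{\FF_A}g\cdot\check K\,\frac{dx\,dy}{y^2}
-\int_0^A\max(h_1,y)\,\check K\,\frac{dy}{y^2},
\]
where $g=g(z_1,w)$, $K=K(\tau,w,z_2)$ and $\check K=\check K(\tau,y,y_2)$. We bound $g$
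by Lemma \ref{jensen}, and use \eqref{est2} in the first integral and \eqref{est1} in
the other two. This yields
\[
G\ll y_2^2\int_{1/2}^\infty e^{-\varepsilon yy_2}\,dy
+y_2^2\int_0^Ae^{-\varepsilon y_2/y}\,\frac{dy}{y^2}
=\frac{y_2}\varepsilon\big(e^{-\varepsilon y_2/2}+e^{-\varepsilon y_2/A}\big),
\]
so any $\delta<\varepsilon/A$ will do.\eop

\section{The arithmetic generating series}

Since $4\pi y_k=-\log|q_k|^2$, the function $\mathfrak g_D=4\pi\rho\,(h_1+h_2)$ is a
Green function for $D$. Let $\widehat D_\rho\in\CH$ be the class of $(D,\mathfrak g_D)$.
On $(X\setminus D)(\CC)$ we put
\[
f(\tau,z)=F(\tau,z)-\rho(z)\check F(\tau,h_1,h_2),
\]
and we set $f=0$ on $D$.

\nn{\bf Main Theorem.} \emph{For every $\rho$ and all $m\in\ZZ$, $v>0$, the function
$\mXi(v,z,m)$ is a Green function for $T(m)$. The series $\widehat\phi_{K,\rho}$
converges absolutely and locally uniformly in $\CH$, and
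\begin{equation}\label{main}
\widehat\phi_{K,\rho}(\tau)=E_2(\tau)\,\widehat D_\rho+{\rm a}\big(f(\tau,\cdot)\big).
\end{equation}
It is a modular form of weight $2$ for $\SL_2(\ZZ)$.}

\pf We have $f=(1-\rho)F+\rho G$, and $1-\rho$ has compact support in
$(X\setminus D)(\CC)$. By Theorem \ref{compare}, $f\ll1$ on all of $X(\CC)$, and $f$
tends to $0$ at $D$, uniformly in $u$. Its Fourier coefficients
$f_m=F_m-\rho\check F_m$ are continuous outside $D$ and tend to $0$ at $D$. So they lie
in $C^0(X(\CC))$. As the bound $f\ll1$ includes $\partial_u^2f$, two integrations by
parts give
\[
\|f_m\|_\infty\,|q^m|=O(m^{-2})\qquad(m\neq0),
\]
locally uniformly in $\tau$. Hence $\sum f_mq^m$ converges absolutely to $f$ in
$C^0(X(\CC))$.

By Definitions \ref{green} and \ref{defF},
\begin{equation}\label{decomp}
\mXi(v,z,m)=-\log|\Phi_m|^2+\sigma(m)\,\mathfrak g_D+f_m .
\end{equation}
In view of \eqref{Tm}, this is a Green function for $T(m)$, and
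$\widehat Z_\rho(v,m)=\sigma(m)\widehat D_\rho+{\rm a}(f_m)$. Summation over $m$ gives
\eqref{main}. Finally $E_2$ has weight $2$, and so has $f$ by Theorems A and B.\eop

\nn{\bf Remark.} Applying $dd^c$ to \eqref{decomp} shows that the curvatures, taken as
currents on $X(\CC)$, also form a modular generating series (cf.\
\cite[Theorem C]{BK}). The vanishing of $f$ on $D$ explains why the heights of the
boundary point $(i,\infty)$, computed in \cite[section 5]{BK}, add up to a multiple of
$E_2$.

\appendix
\section{The two corrections to the original statement}

Nothing in this appendix is needed for the proof above.

\nn{\bf The constant in the zero-term.} In \cite[Definition 3.1]{BK}, $\Xi(v,z,0)$ is
defined without the summand $-\frac12(\gamma+\log4\pi v)$. With that definition the
generating series is
\[
\widehat\phi_{K,\rho}(\tau)+\tfrac12(\gamma+\log4\pi v)\,{\rm a}(1).
\]
A form of weight $2$ for $\Gamma$ vanishes at $\tau=i$. Since ${\rm a}(1)\ne0$, this
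series does not, so it is not modular.

The missing terms do occur in the proof of \cite[Theorem 3.2]{BK}, but they are dropped
from its conclusion. That conclusion, on which the rest of \cite{BK} relies, says that
$F_0-\check F_0$ vanishes along $D$. So our normalization is the one which is in effect
used there. The need for a term $-\log v$ is well known; see \cite{KRY} and
\cite[Theorem 1.3]{ES}.

\nn{\bf Smoothness along the boundary.} In \cite{BK} the functions $\mXi$ are said to
be Green functions of $C^\infty$-type. This fails already for $m=-1$, where
$\mXi=f_{-1}$ vanishes on $D$.

Fix $y_2$ so large that $h(iy_2)=y_2$, let $v=1/y_2$, and take $z=(iy_1,iy_2)$ with
$y_1$ large. Poisson summation gives $\sum_{a\in\ZZ}e^{-\pi ra^2}\ge\int_\RR e^{-\pi ra^2}da$
for all $r>0$. Hence the terms of $\Xi$ with $d=0$ add up to at least $\check\Xi$. All
other terms are positive. Keeping only $M=\pm\mat{-1}001$, we obtain
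\[
\mXi(v,z,-1)\ \ge\ \beta\Big(\frac{\pi v(1+y_1y_2)^2}{y_1y_2}\Big)
=\beta\big(\pi y_1+O(1)\big)\ \ge\ C\,\frac{|q_1|^{1/2}}{|\log|q_1||}
\]
with $C>0$. So this function is not differentiable at $q_1=0$, for any choice of $\rho$
and $h$.

\nn{\bf Remark.} Green functions of $C^\infty$-type are obtained if one takes $h$ smooth
and also cuts off the Fourier coefficient $G_m$ of the exponentially small remainder $G$.
Indeed, by \eqref{decomp},
\[
\mXi(v,z,m)-\rho\,G_m=-\log|\Phi_m|^2+\sigma(m)\,\mathfrak g_D+(1-\rho)F_m .
\]
Here smoothness over the elliptic points is understood in the orbifold sense. The
corresponding generating series is $E_2\,\widehat D_\rho+{\rm a}((1-\rho)F)$, which is
modular of weight $2$ by Theorem A.

\end{document}
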